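\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textsc{#1} problem
\begin{itemize}
\item \textbf{Input:} #2
\item \textbf{Question:} #3
\end{itemize}
\end{minipage}}\medskip}

\title{On the Complexity of Graph Cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{cooling process} on a graph $G$ runs in rounds. In each round the neighbors of cooled vertices become cooled, and then one uncooled vertex, if there is any, is chosen and cooled. The \emph{cooling number} $\CL(G)$ is the largest number of rounds that the process can last. The \textsc{Cooling} problem asks whether $\CL(G)\ge k$.

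Minimizing the number of rounds instead gives the burning number, whose complexity has been studied extensively. The complexity of \textsc{Cooling} has remained open. Bonato, Marbach, Marcoux, and Mishura [\emph{Discrete Mathematics} 2026] proved that $r$-liminal burning is PSPACE-complete for every $r\ge2$; the remaining case $r=1$ is cooling.

We prove that \textsc{Cooling} is NP-complete, and W[1]-complete when parameterized by the number of rounds. It stays NP-complete on planar graphs of treewidth $2$ and maximum degree at most $5$. Our main result is a polynomial-time approximation scheme for the cooling number of arbitrary graphs, with running time $n^{\poly(1/\eps)}$. This improves the factor $2$ given by the known diameter bounds. It also separates cooling from burning, which has no approximation scheme unless $\mathrm{P}=\mathrm{NP}$. The exponent must depend on $\eps$ unless $\mathrm{FPT}=\mathrm{W[1]}$.
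\end{abstract}

\noindent\textbf{Keywords:} Cooling number, Graph burning, Computational complexity, Parameterized complexity, Approximation schemes

\section{Introduction}\label{sec:intro}

Cooling was introduced by Bonato, Marbach, Milne, and Mishura~\cite{cool} as the maximization counterpart of graph burning~\cite{burn}. Burning asks how fast a contagion can cover a network when one new source appears in every round. Cooling asks how long the same contagion can be made to last.

For a graph $G=(V,E)$, we write $d(u,v)$ for the distance between $u$ and $v$, and $N_r[v]$ for the ball of radius $r$ with center $v$. Initially no vertex is cooled. A round first cools every neighbor of a cooled vertex. Then, if uncooled vertices remain, one of them is chosen as a \emph{source} and cooled. The process stops in the round in which all vertices have become cooled. The \emph{cooling number} $\CL(G)$ is the maximum number of rounds over all choices of sources, and the \emph{burning number} is the minimum.

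\problembox{Cooling}{An undirected graph $G$ and an integer $k\in\mathbb N$.}{Is $\CL(G)\ge k$?}

The cooling number has been studied on paths, cycles, caterpillars and spiders~\cite{cool}, grids~\cite{cool,grid}, hypercubes~\cite{liminal}, and graph products~\cite{products}. To our knowledge, it was not known whether it can be computed in polynomial time. The closest complexity results concern two-player games. Bonato, Marbach, Marcoux, and Mishura~\cite{liminal} defined $r$-liminal burning, which is cooling for $r=1$ and burning for $r=|V|$, and proved it PSPACE-complete for every fixed $r\ge2$. The burning game, in which a minimizer and a maximizer choose sources alternately, is NP-hard~\cite{game}.

As for approximation, every connected graph satisfies $\lceil(\diam(G)+2)/2\rceil\le\CL(G)\le\diam(G)+1$~\cite{cool}. The lower bound is attained by choosing sources along a longest shortest path, which gives a $2$-approximation. We know of no better earlier guarantee.

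Much more is known about burning. It is NP-complete even on trees of maximum degree $3$~\cite{bessy}, and W[2]-complete when parameterized by the number of rounds~\cite{ko}. Martinsson~\cite{martinsson} gave an approximation algorithm with ratio about $2.314$ and proved that every ratio below $5/3$ is NP-hard to achieve.

\medskip
\noindent\textbf{Our Contributions.}
We determine the classical complexity of \textsc{Cooling}, its parameterized complexity in $k$, and its approximability.

\begin{theorem}\label{thm:hard}
\textsc{Cooling} is NP-complete. Parameterized by $k$, it is W[1]-complete.
\end{theorem}

The proof shows that cooling can express the search for an antichain that meets every layer of a layered graph. A second encoding into this antichain problem gives hardness on very sparse graphs.

\begin{theorem}\label{thm:sp}
\textsc{Cooling} is NP-complete on planar graphs of treewidth $2$ and maximum degree at most $5$.
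\end{theorem}

Our main result is that the cooling number can nevertheless be approximated arbitrarily well.

\begin{theorem}\label{thm:ptas}
There is a deterministic algorithm that, given an $n$-vertex graph $G$ and $\eps>0$, chooses sources for which the cooling process lasts at least $(1-\eps)\CL(G)$ rounds. Its running time is $n^{\poly(1/\eps)}$. No algorithm achieves this guarantee in time $f(\eps)n^{O(1)}$, for a computable function $f$, unless $\mathrm{FPT}=\mathrm{W[1]}$.
\end{theorem}

The algorithm is a dynamic program over the vertex sets that can be formed from $\poly(1/\eps)$ balls by unions and intersections. The set of cooled vertices is in general a union of many balls, so the work lies in showing that such simple sets suffice. We first move a nearly optimal sequence of sources onto a walk whose length is linear in the number of sources. We then show that this walk is nearly straight at most places and scales, and that where it is straight a single ball can stand in for many past sources. The second step adapts stopping-time and packing arguments from the theory of Lipschitz maps, due to Jones~\cite{jones}, David and Semmes~\cite{ds}, Schul~\cite{schul}, and Azzam and Schul~\cite{as}. We prove the discrete statements that we need directly.

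\medskip
\noindent\textbf{Organisation:} Section~\ref{sec:prelim} collects definitions and elementary facts. Sections~\ref{sec:hard} and~\ref{sec:sp} contain the hardness proofs. Section~\ref{sec:ptas} gives the approximation scheme, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and $N[X]=\bigcup_{x\in X}N_1[x]$. Vertices in different components are at infinite distance. We call $v_1,\dots,v_k$ a \emph{cooling sequence} if $d(v_i,v_j)>j-i$ for all $i<j$, and we denote the maximum length of such a sequence by $s(G)$. Subsequences and reversals of cooling sequences are cooling sequences.

\begin{lemma}\label{lem:process}
For $k\ge1$, we have $\CL(G)\ge k+1$ iff there are a cooling sequence $v_1,\dots,v_k$ and a vertex $w$ with $d(v_i,w)>k-i$ for all $i$. Also, $s(G)\le\CL(G)\le s(G)+1$.
\end{lemma}

\begin{proof}
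A vertex can be the source of round $j$ exactly when it lies outside $\bigcup_{i<j}N_{j-i}[v_i]$. So the cooling sequences of length $k$ are the possible lists of the first $k$ sources. After round $k$ the cooled set is $\bigcup_{i\le k}N_{k-i}[v_i]$, and another round takes place iff this set misses a vertex. Finally, every round except possibly the last has a source.
\end{proof}

Let $G$ be connected, $S\subseteq[k]$ nonempty, and $\lambda>1$. A family of vertices $(u_i)_{i\in S}$ is \emph{$\lambda$-expanding} if $d(u_i,u_j)\ge\lambda|i-j|$ for all $i,j\in S$. Its \emph{time function} is
\[
t(x)=\min\Bigl\{k,\ \min_{i\in S}\bigl(i+d(u_i,x)/\lambda\bigr)\Bigr\}.
\]
It satisfies $t(u_i)=i$ and $|t(x)-t(y)|\le d(x,y)/\lambda$. The \emph{level} of $x$ is $\lfloor t(x)\rfloor\in[k]$. The levels of adjacent vertices differ by at most $1$, so the levels met by a walk form an interval of integers.

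We use the following \emph{covering fact}: a finite family of intervals has a subfamily with the same union in which every point is covered at most twice. Any minimal subfamily with the same union has this property.

\section{Hardness of the \textsc{Cooling} problem (Proof of Theorem~\ref{thm:hard})}\label{sec:hard}

A \emph{layered graph} $F$ has layers $L_0=\{a\},L_1,\dots,L_m,L_{m+1}=\{b\}$, where $m\ge1$. Every edge joins consecutive layers, and every vertex lies on a \emph{monotone path}, that is, an $a$--$b$ path of length $m+1$. Let $h(x)$ be the index of the layer of $x$. Two vertices are \emph{comparable} if some monotone path contains both. We have $d(x,y)\ge|h(x)-h(y)|$, with equality iff $x$ and $y$ are comparable. The routes from $x$ to $y$ through $a$ and through $b$ have total length $2(m+1)$, so $\diam(F)\le m+1$.

A \emph{transversal} of $F$ consists of pairwise incomparable vertices $x_1\in L_1,\dots,x_m\in L_m$. Antichains with one member per layer were used in~\cite{liminal} to cool hypercubes. We show that attaching two long paths forces every optimal cooling sequence to contain one.

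\begin{lemma}\label{lem:squeeze}
Let $F$ be a layered graph, $q=m+3$, and $k=2q+m$. Construct $G$ from $F$ as follows: (i) Attach to each of $a$ and $b$ a pendant path with $2q-1$ new vertices, called a \emph{tail}. (ii) Add a vertex $w$ adjacent to the last two vertices of the tail at $b$. Then $\CL(G)\ge k+1$ iff $F$ has a transversal.
\end{lemma}

\begin{proof}
Extend $h$ to the tail at $a$ by the values $-1,\dots,-(2q-1)$, and to the tail at $b$ by $m+2,\dots,m+2q$.

\textsf{(If part)} Let $x_1,\dots,x_m$ be a transversal. Let $v_1,\dots,v_k$ list the tail vertices with $h=-(2q-1),\dots,-3,-1$, then $x_1,\dots,x_m$, and then the tail vertices with $h=m+2,m+4,\dots,m+2q$. The value of $h$ increases by $1$ between consecutive vertices of the transversal and by $2$ at every other step. So $d(v_i,v_j)>j-i$ for $i<j$ if one of the two vertices is in a tail. If both are in the transversal, the same inequality follows from incomparability. Moreover, $d(v_k,w)=1$ and $d(v_i,w)=d(v_i,v_k)>k-i$ for $i<k$. Lemma~\ref{lem:process} gives $\CL(G)\ge k+1$.

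\textsf{(Only-if part)} Take a cooling sequence $v_1,\dots,v_k$. Its terms are pairwise nonadjacent, and $w$ is an adjacent twin of the end of a tail, so we may assume that $w$ is not used. Each tail contains at most $q$ terms. Since $\diam(F)\le m+1$, the graph $F$ contains at most $m+1$ terms. Hence some tail contains exactly $q$ terms, and by symmetry we take it to be the tail at $a$.

These terms have $h=-1,-3,\dots,-(2q-1)$. Terms at distance $2$ have consecutive indices. After reversing the sequence if necessary, the terms in this tail are therefore $v_{i-q+1},\dots,v_i$, with $h(v_i)=-1$. A term $v_c$ in $F$ has $|c-i|\le h(v_c)\le q-1$, so
\begin{equation}\label{eq:left}
0<c-i\le h(v_c).
\end{equation}
If $F$ contained $m+1$ terms, they would be $v_{i+1},\dots,v_{i+m+1}$, with $h(v_{i+1})\ge1$ and $v_{i+m+1}=b$. These two terms would be at distance at most $m$, which is impossible. So $F$ contains exactly $m$ terms and the tail at $b$ contains $q$.

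Let $v_j$ be the term with $h(v_j)=m+2$. Then $|j-i|\le m+2=q-1$, so $j>i$. The terms in the tail at $b$ form a block of $q$ consecutive indices that has $j$ as an end and avoids $i$. This block is $j,\dots,j+q-1$. As before, each term $v_c$ in $F$ satisfies $0<j-c\le m+1-h(v_c)$. Thus the terms in $F$ are exactly those with $i<c<j$, and $j=i+m+1$. Together with~\eqref{eq:left}, this gives $h(v_c)=c-i$. The cooling condition now says that $v_{i+1},\dots,v_{i+m}$ are pairwise incomparable, so they form a transversal.
\end{proof}

We reduce from the following problem. It is NP-complete~\cite{gj} and W[1]-hard with parameter $p$~\cite{lin}. (The version for general graphs reduces to this one by taking the bipartite double cover.)

\problembox{Biclique}{A bipartite graph $H$ with sides $A$ and $B$, and an integer $p\ge1$.}{Are there $p$ vertices of $A$ and $p$ vertices of $B$ that induce $K_{p,p}$?}

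The construction borrows a device from the reductions of Das, Islam, and Lokshtanov~\cite{dil} for \textsc{Multipacking}: each element becomes a path, and the ends of the paths are joined according to the complement of the input relation.

\begin{lemma}\label{lem:biclique}
From a \textsc{Biclique} instance $(H,p)$ one can construct in polynomial time a layered graph $F$ with $m=2p$ that has a transversal iff $(H,p)$ is a yes-instance.
\end{lemma}

\begin{proof}
Add an isolated vertex to each side of $H$, which does not change the answer. Build $F$ as follows: (i) For $x\in A$, add a path $a\,x^1\cdots x^p$. (ii) For $y\in B$, add a path $y^{p+1}\cdots y^{2p}\,b$. (iii) Join $x^p$ to $y^{p+1}$ iff $xy\notin E(H)$. Superscripts denote layers. The isolated vertices ensure that every vertex lies on a monotone path.

Two vertices in layers $1,\dots,p$ are comparable iff they come from the same vertex of $A$, and similarly for $B$. Vertices $x^i$ and $y^j$ are comparable iff $xy\notin E(H)$. So a transversal is the same as a list of $p$ distinct vertices of $A$ and $p$ distinct vertices of $B$ that induce $K_{p,p}$.
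\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Lemmas~\ref{lem:squeeze} and~\ref{lem:biclique} turn $(H,p)$ into an equivalent instance $(G,6p+7)$ of \textsc{Cooling}. This proves both hardness statements.

For membership, let $k\ge2$ and form a graph on $V\times[k]$. For $i<j$, join $(x,i)$ to $(y,j)$ if $d(x,y)>j-i$, or if $j=k$ and $d(x,y)=j-i$. By Lemma~\ref{lem:process}, this graph has a $k$-clique iff $\CL(G)\ge k$. Hence \textsc{Cooling} is in NP and in W[1].
\end{proof}

\section{Hardness on planar graphs of treewidth 2 (Proof of Theorem~\ref{thm:sp})}\label{sec:sp}

Satisfiability is NP-complete when every variable occurs at most three times~\cite{tovey}. After eliminating the variables that occur with only one sign, every literal lies in at most two clauses. We encode such a formula as a choice of disjoint time slots, as in hardness proofs for interval scheduling (see~\cite{spieksma}).

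\begin{lemma}\label{lem:sat}
From a CNF formula in which every literal lies in at most two clauses, one can construct in polynomial time a layered graph $F$ that has a transversal iff the formula is satisfiable. The graph $F$ is series-parallel with terminals $a,b$. The terminals have degree at most $4$, and all other vertices have degree at most $5$.
\end{lemma}

\begin{proof}
Let the formula have $n$ variables and no empty clause. Let $g\le5n$ be the total number of variables and clauses. Put $r=\lceil\log_2(12n)\rceil$ and $m=12n+2r$. Split the \emph{middle layers} $r+1,\dots,r+12n$ into $2n$ blocks of six, one for each literal.

In the block $y+1,\dots,y+6$ of a literal, the pair $\{y+3,y+4\}$ is a \emph{slot} of the underlying variable. The pairs $\{y+2,y+3\}$ and $\{y+4,y+5\}$ are slots of the first and second clause containing the literal, when these clauses exist. We build $F$ in three steps.

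\noindent(i) Take internally disjoint $a$--$b$ paths of length $m+1$, called \emph{columns}. There is one for each variable and each clause, and there are $12n-2g$ \emph{spare} columns and $2r$ \emph{end} columns.

\noindent(ii) For each slot $\{z,z+1\}$ of a variable or clause, add to its column a \emph{detour}: a new path of length $3$ between the vertices of the column in layers $z-1$ and $z+2$. The detours of one column lie in different blocks.

\noindent(iii) Label the end columns by the words $0^{j-1}2\,0^{r-j}$ and $0^{j-1}3\,0^{r-j}$, for $j\in[r]$. Label the other columns by distinct words in $\{0,1\}^r$. Whenever two labels agree in their first $j\ge1$ letters, identify the vertices of the two columns in layer $j$, and also those in layer $m+1-j$.

The first and last $r+1$ layers form two copies of one rooted tree, in which every vertex has at most four children. Corresponding leaves are joined by paths with detours. So $F$ is series-parallel, by induction from the leaves, and the degree bounds hold.

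Every monotone path stays within one column and its detours. Two vertices of a column that lie in different layers are incomparable exactly when they occupy the two layers of a slot and just one of them is on its detour.

\begin{claim}
$F$ has a transversal iff the formula is satisfiable.
\end{claim}

\begin{claimproof}
\textsf{(If part)} Fix a satisfying assignment. For each variable choose its slot in the block of its false literal, and for each clause choose its slot in the block of a true literal. These $g$ slots are disjoint. Cover each by two incomparable vertices of its column. Cover the other $12n-2g$ middle layers by one vertex from each spare column. For $j\in[r]$, cover layer $j$ from the column $0^{j-1}2\,0^{r-j}$ and layer $m+1-j$ from the column $0^{j-1}3\,0^{r-j}$. Each chosen vertex belongs to only one column, so the chosen vertices form a transversal.

\textsf{(Only-if part)} A transversal has at most two vertices in the column of a variable or clause, and at most one in any other column. These bounds sum to $2g+(12n-2g)+2r=m$, so all are attained. Thus every variable and clause occupies one of its slots, and these slots are disjoint. Declare a literal false if its variable occupies the slot in its block. Each clause slot overlaps the variable slot of the same block. So every clause occupies a slot in the block of a true literal.
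\end{claimproof}

The construction takes polynomial time, which completes the proof.
\end{proof}

Now apply Lemma~\ref{lem:squeeze} to $F$. Adding the tails and the triangle at $w$ gives a graph of treewidth $2$, hence a planar graph, with maximum degree at most $5$. This proves Theorem~\ref{thm:sp}.

\section{Approximation Scheme (Proof of Theorem~\ref{thm:ptas})}\label{sec:ptas}

Until the final proof, $G$ is connected and $1/\eps\ge16$ is a power of $2$. A \emph{chain} of length $m$ is a sequence of vertex sets $\emptyset=X_0,X_1,\dots,X_m$ with $N[X_{j-1}]\subsetneq X_j$ for all $j\in[m]$.

\begin{lemma}\label{lem:chain}
Given a chain, any vertices $x_j\in X_j\setminus N[X_{j-1}]$, for $j\in[m]$, form a cooling sequence.
\end{lemma}

\begin{proof}
For $i<j$, induction gives $N_{j-i}[x_i]\subseteq N[X_{j-1}]$. So $d(x_i,x_j)>j-i$.
\end{proof}

Let $\mathcal F_Q$ be the family of all unions of at most $Q$ sets, each of which is an intersection of at most $2Q$ balls. It includes $\emptyset$. We show that for some $Q=\poly(1/\eps)$ it contains a chain of length nearly $s(G)$.

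\subsection{Moving the sources onto a short walk}

We begin by creating multiplicative slack.

\begin{lemma}\label{lem:slack}
There is a $(1+2\eps)$-expanding sequence $v_1,\dots,v_k$ with $k\ge(1-2\eps)s(G)$ and $\diam(G)\le4k$.
\end{lemma}

\begin{proof}
Put $c=1/(2\eps)$, and delete every $(c+1)$-st term of a longest cooling sequence. Terms that are now $g$ places apart were at least $g+\lfloor g/c\rfloor$ places apart. Their distance is therefore at least $g+\lfloor g/c\rfloor+1>(1+2\eps)g$. Taking every second vertex of a longest shortest path shows that $\diam(G)\le2s(G)\le4k$.
\end{proof}

Connecting $v_1,\dots,v_k$ may take far more than $O(k)$ vertices. The next lemma uses the connecting paths themselves as a supply of new sources.

\begin{lemma}\label{lem:walk}
Let $v_1,\dots,v_k$ be as in Lemma~\ref{lem:slack}. There are a set $S\subseteq[k]$ with $|S|\ge(1-\eps)k$ and a $(1+\eps)$-expanding family $(u_i)_{i\in S}$ that lies in a connected subgraph with $O(k/\eps^3)$ vertices.
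\end{lemma}

\begin{proof}
Levels refer to the time function of $v_1,\dots,v_k$, with $\lambda=1+2\eps$. Put
\[
A=20/\eps,\qquad B=32A/\eps,\qquad M=2/\eps.
\]

\noindent\textit{Windows.}
For $i\in[k]$, let $w_i$ be the largest integer $w\ge0$ such that $Aw\le4k$ and every vertex of $N_{Aw}[v_i]$ has level in $[i-w,i+w]$. The value $w=0$ always qualifies. The \emph{window} of $i$ is $W_i=[i-w_i,i+w_i]\cap[k]$.

Scan the indices by nonincreasing $w_i$, and make $i$ a \emph{leader} if it is not in the window of an earlier leader. The windows of the leaders cover $[k]$. Distinct leaders satisfy $|i-i'|>\max\{w_i,w_{i'}\}$, so the sum of $w_i+1$ over all leaders is at most $2k$.

For each leader $i$, fix a shortest path $R_i$ of length $4w_i$ starting at $v_i$. It exists because $v_i$ has distance at least $(k-1)/2$ from $v_1$ or $v_k$, while $w_i\ge1$ implies $4w_i\le16k/A\le(k-1)/2$.

\medskip
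\noindent\textit{Strands.}
We grow a connected subgraph $H$, starting from the vertex $v_1$. Some paths in $H$ are designated as \emph{strands}. A level is \emph{rich} if at least $2M+1$ strands meet it. A leader $i$ is \emph{close} if $d(v_i,H)\le B(w_i+1)$, and \emph{far} otherwise.

Consider a far leader $i$. Put $\ell=d(v_i,H)$ and $w=\lfloor\ell/(2A)\rfloor$. Then
\begin{equation}\label{eq:w}
w\ge(16/\eps)(w_i+1)\qquad\text{and}\qquad Aw\le\ell/2\le4k.
\end{equation}
By the maximality of $w_i$, some path $P_i$ of length at most $Aw$ leads from $v_i$ to a level outside $[i-w,i+w]$. It meets every level of an interval $I_i\subseteq[k]$ that has $w+1$ members and contains $i$.

If at least $\eps w/8$ levels of $I_i$ are not rich, add $P_i$ to $H$ as a strand, together with a shortest path from $v_i$ to $H$. Repeat this step, recomputing $\ell,w,P_i,I_i$, as long as some far leader permits it.

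A step adds at most $\ell+Aw\le5Aw$ vertices. It increases
\[
\sum_{y\in[k]}\min\{2M+1,\ \text{number of strands meeting level }y\}
\]
by at least $\eps w/8$. This sum never exceeds $(2M+1)k$, so the process stops with $|V(H)|=O(AMk/\eps)=O(k/\eps^3)$. A new strand has distance at least $\ell/2>B/2$ from the previous $H$. Hence any two strands are at distance more than $B/2$.

From now on, the words close, far and rich refer to the end of this process. Let $S$ consist of the rich levels and the members of the windows of close leaders.

\begin{claim}
$|S|\ge(1-\eps)k$.
\end{claim}

\begin{claimproof}
Every index outside $S$ is a non-rich level in the window of a far leader $i$. For such a leader, the interval $W_i\cup I_i$ has more than $w$ members. By~\eqref{eq:w} and the stopping rule, at most $2w_i+1+\eps w/8\le\eps w/4$ of them are not rich. By the covering fact, the union of these intervals contains at most $(\eps/4)\cdot2k$ non-rich levels.
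\end{claimproof}

For every close leader $i$, add to $H$ the path $R_i$ and a shortest path from $v_i$ to $H$. This adds at most $2(B+4)k$ vertices.

We now choose the vertices $u_y$ in $H$. If $y$ is in the window of a close leader, assign it to one such leader $i$. Let $u_y$ be the vertex of $R_i$ at distance $2(y-i+w_i)$ from $v_i$. We say that $y$ has \emph{anchor} $v_i$ and \emph{width} $w_i$.

Then treat the remaining $y\in S$ one at a time. Each has $2M+1$ candidates of level $y$ on distinct strands. Choose $u_y$ among them at distance at least $B/4$ from every previously chosen $u_{y'}$ with $|y-y'|\le M$. There are at most $2M$ such vertices, and each excludes at most one candidate. Such an index $y$ has anchor $u_y$ and width $0$.

\begin{claim}
$d(u_y,u_{y'})\ge(1+\eps)|y-y'|$ for all $y,y'\in S$.
\end{claim}

\begin{claimproof}
If $y$ and $y'$ are assigned to the same leader, the distance is $2|y-y'|$. Otherwise let $w$ be the larger of their widths.

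\smallskip\noindent\textit{\textbf{Case 1:}} $w\ge1$.
Say that $y$ is assigned to the leader $i$ and $w_i=w$. The anchor of $y'$ has level outside $W_i$, since this level is either another leader or an index in no window of a close leader. So the distance $D$ between the two anchors exceeds $Aw$. We have
\[
d(u_y,u_{y'})\ge D-8w\qquad\text{and}\qquad|y-y'|\le\frac{D}{1+2\eps}+1+2w.
\]
The claim follows from $\eps D/(1+2\eps)\ge16w\ge8w+3(1+\eps)w$.

\smallskip\noindent\textit{\textbf{Case 2:}} $w=0$.
Now $u_y$ and $u_{y'}$ have levels $y$ and $y'$. If both indices are assigned to leaders, the vertices are $v_y$ and $v_{y'}$, and we are done. Otherwise, if $0<|y-y'|\le M$, their distance is at least $B/4\ge2M$. If $|y-y'|>M$, it is at least $(1+2\eps)(|y-y'|-1)\ge(1+\eps)|y-y'|$.
\end{claimproof}

The two claims prove the lemma.
\end{proof}

\subsection{A chain of simple sets}

\begin{lemma}\label{lem:simple}
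There is an integer $Q=\poly(1/\eps)$, depending only on $\eps$, such that $\mathcal F_Q$ contains a chain of length at least $(1-6\eps)s(G)$.
\end{lemma}

\begin{proof}
Take the family $(u_i)_{i\in S}$ from Lemma~\ref{lem:walk}. In this proof, $t$ and the levels refer to this family, with $\lambda=1+\eps$.

Traversing a spanning tree of the subgraph gives a walk $\gamma(0),\dots,\gamma(L)$ through all the $u_i$. We allow the walk to stay at a vertex, so we may take $L$ to be a power of $2$ with $L\le Ck$, where $C=O(\eps^{-3})$ and $C\ge1$. Fix positions $p_i<L$ with $\gamma(p_i)=u_i$. Put
\[
\beta=\frac{\eps}{C},\qquad K=\frac8\beta,\qquad\kappa=\frac{\eps\beta}{20},\qquad\delta=\frac\kappa8,\qquad\eta=\frac{\kappa\beta}{34},\qquad\Lambda=\frac{40}{\beta\delta}.
\]

A \emph{dyadic interval} is an interval $J=[a,b]\subseteq[0,L]$ whose length $|J|=b-a$ is one of $1,2,4,\dots$ and divides $a$. An index $i$ \emph{lies on} $J$ if $a\le p_i<b$. The \emph{levels of $J$} are those of $\gamma(a),\dots,\gamma(b-1)$. We write $J^*=[a-\Lambda|J|,\,b+\Lambda|J|]$.

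A level is \emph{heavy} if more than $K$ positions of the walk have that level. Let $S'$ be the set of all $i\in S$ with the following two properties.
\begin{itemize}
\item[(P1)] Every dyadic interval $J$ on which $i$ lies has at least $\beta|J|$ levels.
\item[(P2)] In every interval of integers containing $i$, at most half of the members are heavy levels.
\end{itemize}

\begin{claim}\label{cl:survive}
$|S'|\ge|S|-2\eps k$.
\end{claim}

\begin{claimproof}
The maximal dyadic intervals $J$ with fewer than $\beta|J|$ levels have total length at most $L$. Every index lying on $J$ is a level of $J$, so at most $\beta L\le\eps k$ indices violate (P1). There are at most $(L+1)/K\le\eps k/4$ heavy levels. By the covering fact, the intervals with a majority of heavy levels cover at most four times as many integers.
\end{claimproof}

\noindent\textit{Straight pieces.}
For a function $g$ on $V$ and $J=[a,b]$, let $\Delta_Jg=(g(\gamma(b))-g(\gamma(a)))/|J|$. We recursively designate some dyadic intervals as \emph{tops}, beginning with $[0,L]$.

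Given a top $T=[a,b]$, let $z_T$ be whichever of $\gamma(a),\gamma(b)$ has the smaller value of $t$, breaking ties arbitrarily. Put $f_T(x)=d(z_T,x)$. The \emph{children} of $T$ are the maximal dyadic intervals $J\subsetneq T$ with
\[
|\Delta_Jt-\Delta_Tt|>\eta\qquad\text{or}\qquad|\Delta_Jf_T-\Delta_Tf_T|>\eta.
\]
They are tops as well. Let $T(J)$ denote the smallest top containing the dyadic interval $J$. Call $J$ \emph{exposed} if $J^*$ contains an endpoint of a top of length at least $|J|$. In particular, every top is exposed.

\begin{claim}\label{cl:exposed}
The exposed intervals have total length $O(\Lambda L/\eta^2)$.
\end{claim}

\begin{claimproof}
For $J=[a,b]$, put $c_J=d(\gamma(a),\gamma(b))/|J|$ and $\mathcal E(J)=|J|\bigl((\Delta_Jt)^2+c_J^2\bigr)\le2|J|$. For a top $T$, we have $c_T=|\Delta_Tf_T|$ and $c_J\ge|\Delta_Jf_T|$.

Partition $T$ into its children and the unit intervals outside them. For any $g$, the value $\Delta_Tg$ is the mean of $\Delta_Jg$ over the parts, weighted by length. The variance identity for $g=t$ and $g=f_T$ gives
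\[
\sum_{\text{parts }J}\mathcal E(J)\ \ge\ \mathcal E(T)+\eta^2\sum_{\text{children }J}|J|.
\]
Sum over all tops and cancel the terms $\mathcal E(J)$ of the children. Each unit interval remains exactly once on the left. So the tops have total length at most $L+2L/\eta^2$.

An endpoint of a top $T$ exposes at most $2\Lambda+2$ intervals of each length $1,2,4,\dots,|T|$. These have total length $O(\Lambda|T|)$, and the claim follows.
\end{claimproof}

\noindent\textit{Separating pairs.}
Let $i<j$ be in $S'$, and put $\rho=d(u_i,u_j)$. A vertex $z$ \emph{separates} $(i,j)$ if
\[
d(z,u_j)-d(z,u_i)>j-i.
\]
Let $h$ be the largest power of $2$ not exceeding $\max\{1,\delta\rho\}$, and let $J(i,j)$ be the dyadic interval of length $h$ on which $i$ lies. Then
\begin{equation}\label{eq:scale}
h-1\le\delta\rho\qquad\text{and}\qquad j-i\le\rho<2h/\delta.
\end{equation}
Call a dyadic interval $J$ \emph{failing} if $|J|\ge2$, it is not exposed, and $J=J(i,j)$ for some pair that $z_{T(J)}$ does not separate. We show that a failure forces the walk to visit many levels at two places whose distance is comparable to $|J|$.

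\begin{claim}\label{cl:failing}
The failing intervals have total length $O(KL\Lambda\log\Lambda/\beta)$.
\end{claim}

\begin{claimproof}
Let $J=J(i,j)$ be failing because of the pair $(i,j)$, with $\rho$ and $h$ as above. Thus $2\le h\le\delta\rho$. Write $T=T(J)$, $f=f_T$, $\sigma=\Delta_Tt$ and $\varphi=\Delta_Tf$.

Since $J$ is not exposed, every top of length at least $h$ that meets $J^*$ contains $J^*$. Hence $J^*\subseteq T$, and no dyadic interval of length $h$ in $J^*$ is contained in a child of $T$. The stretch between two positions $p,p'\in J^*$ consists of such intervals and at most two shorter pieces. For $g\in\{t,f\}$ we obtain
\begin{equation}\label{eq:linear}
\bigl|g(\gamma(p'))-g(\gamma(p))-(p'-p)\Delta_Tg\bigr|\le\eta|p'-p|+4h.
\end{equation}

Let $\mu\in[20/\beta,40/\beta)$ be a power of $2$. The dyadic interval of length $\mu h$ containing $J$ lies in $J^*$. By~\eqref{eq:linear}, it has at most $(|\sigma|+\eta)\mu h+4h+2$ levels. By (P1) for $i$, it has at least $\beta\mu h$. Therefore
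\[
|\sigma|\ge\beta-\eta-5/\mu\ge\beta/2.
\]
By the choice of $z_T$, the numbers $\varphi$ and $\sigma$ have the same sign, and $|\varphi|\ge(1+\eps)|\sigma|$.

Let $J'$ be the dyadic interval of length $h$ on which $j$ lies. Its levels form an interval containing $j$. By (P1) and (P2) for $j$, at least $\beta h/2$ of them are not heavy. Fix such a level $y$, and a position $p'\in J'$ of level $y$. Then $|y-i|\le\rho+h\le2\rho$.

Put $R=\lceil16\rho/\beta\rceil$, so that $R\le17\rho/\beta\le\Lambda h$. By~\eqref{eq:linear}, the values of $t$ at positions $p_i-R$ and $p_i+R$ lie on opposite sides of $i$. Each differs from $i$ by at least $\beta R/4-4h\ge3\rho$. So some position $p\in J^*$ with $|p-p_i|\le R$ has level $y$.

We assert that $d(\gamma(p),u_j)>\kappa\rho$. Suppose not, and put $x=p-p_i$. Since $\eta R+4h\le\kappa\rho$, inequality~\eqref{eq:linear} gives
\[
|j-i-\sigma x|\le2\kappa\rho\qquad\text{and}\qquad|f(u_j)-f(u_i)-\varphi x|\le2\kappa\rho.
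\]
Also $|x|\ge d(u_i,\gamma(p))\ge\rho/2$, so $|\sigma x|\ge\beta\rho/4>2\kappa\rho$. As $j>i$, the product $\sigma x$ is positive. Hence $\varphi x\ge(1+\eps)\sigma x\ge\sigma x+5\kappa\rho$, and
\[
f(u_j)-f(u_i)\ge\sigma x+3\kappa\rho\ge j-i+\kappa\rho.
\]
So $z_T$ separates $(i,j)$, a contradiction.

It follows that
\[
h\le\kappa\rho-h\le d(\gamma(p),\gamma(p'))\le R+\rho+h\le\Lambda h.
\]
Charge $J$ to the pair $(p,p')$. As $y$ varies, $J$ is charged to at least $\beta|J|/2$ distinct pairs.

There are at most $K(L+1)$ ordered pairs of positions that share a non-heavy level. For a given pair, the last display leaves at most $1+\log_2\Lambda$ values of $h$. For each value, at most $2\Lambda+2$ intervals $J$ satisfy $p\in J^*$. Counting the charges in both ways proves the claim.
\end{claimproof}

\noindent\textit{The chain.}
\emph{Mark} the unit intervals, the exposed intervals and the failing intervals. By Claims~\ref{cl:exposed} and~\ref{cl:failing}, their total length is at most $\poly(1/\eps)\,k$.

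Let $J$ be a marked interval on which some index of $S'$ lies, and let $i_1$ and $i_2$ be the least and greatest such indices. We say that $J$ is \emph{alive} at the integers of $[i_1,\,i_2+2|J|/\delta]$. Since $i_2-i_1<|J|$, there are at most $3|J|/\delta$ such integers. So for a suitable $Q=\poly(1/\eps)$, there are at most $\eps k$ integers at which more than $Q$ intervals are alive. Remove them from $S'$ to obtain $S''$. By Claim~\ref{cl:survive},
\[
|S''|\ge(1-4\eps)k\ge(1-6\eps)s(G).
\]

Fix $\tau\in S''$. Divide the indices $i\in S''$ with $i\le\tau$ into \emph{groups}: two indices are in the same group if they lie on the same intervals among those alive at $\tau$. These intervals are nested and include $[0,L]$, so the smallest one determines the group. Hence there are at most $Q$ groups.

For a group $\Gamma$, let $Z(\Gamma)$ consist of the vertices $\gamma(a),\gamma(b)$ for all intervals $[a,b]$ that are alive at $\tau$ and on which $\Gamma$ lies. Define
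\[
r(\Gamma,z)=\max_{i\in\Gamma}\bigl(d(z,u_i)+\tau-i\bigr),\qquad
X_\tau=\bigcup_\Gamma\ \bigcap_{z\in Z(\Gamma)}N_{r(\Gamma,z)}[z].
\]
Then $X_\tau\in\mathcal F_Q$ and $u_\tau\in X_\tau$. In the next two claims, $\tau<j$ are consecutive members of $S''$.

\begin{claim}\label{cl:grow}
$N[X_\tau]\subseteq X_j$.
\end{claim}

\begin{claimproof}
If an index $i\le\tau$ of $S''$ lies on an interval that is alive at $j$, then that interval is alive at $\tau$. So each group $\Gamma$ at $\tau$ is contained in a group $\Gamma'$ at $j$ with $Z(\Gamma')\subseteq Z(\Gamma)$. For $z\in Z(\Gamma')$, we have $r(\Gamma',z)\ge r(\Gamma,z)+1$.
\end{claimproof}

\begin{claim}\label{cl:new}
$u_j\notin N[X_\tau]$.
\end{claim}

\begin{claimproof}
Let $\Gamma$ be a group at $\tau$. It suffices to find one $z\in Z(\Gamma)$ that separates $(i,j)$ for all $i\in\Gamma$, because then $d(z,u_j)>r(\Gamma,z)+1$. By~\eqref{eq:scale}, a marked interval that contains $J(i,j)$ for some $i\in\Gamma$ is alive at $\tau$, so the whole group lies on it.

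\smallskip\noindent\textit{\textbf{Case 1:}} $\Gamma$ lies on an interval $[a,b]$ that is alive at $\tau$ and has length at most $|J(i,j)|$ for some $i\in\Gamma$.

Put $z=\gamma(a)$ and $\rho=d(u_i,u_j)$. Let $i'\in\Gamma$ and $\rho'=d(u_{i'},u_j)$. By~\eqref{eq:scale}, the vertex $u_{i'}$ is within distance $\delta\rho$ of both $z$ and $u_i$. Thus $\rho'\ge(1-\delta)\rho$, and
\[
d(z,u_j)-d(z,u_{i'})\ge\rho'-2\delta\rho>\frac{\rho'}{1+\eps}\ge j-i'.
\]

\smallskip\noindent\textit{\textbf{Case 2:}} Case 1 does not apply.

Then no $J(i,j)$ with $i\in\Gamma$ is marked. The tops $T(J(i,j))$ are marked, so they are alive at $\tau$ and $\Gamma$ lies on all of them. Let $T$ be the shortest. Since Case 1 does not apply, $T$ is longer than every $J(i,j)$, and therefore contains every $J(i,j)$. Hence $T(J(i,j))=T$ for all $i\in\Gamma$. Each $J(i,j)$ has length at least $2$ and is neither exposed nor failing, so $z_T$ separates $(i,j)$.
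\end{claimproof}

By Claims~\ref{cl:grow} and~\ref{cl:new}, the empty set followed by the sets $X_\tau$, for $\tau\in S''$, is a chain of length $|S''|$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $Q$ be as in Lemma~\ref{lem:simple}. For each component of $G$, do the following.
\begin{enumerate}
\item List the family $\mathcal F_Q$ of the component.
\item Form the acyclic digraph on $\mathcal F_Q$ with an arc from $X$ to $X'$ whenever $N[X]\subsetneq X'$.
\item Find a longest path starting at $\emptyset$, and turn it into a cooling sequence by Lemma~\ref{lem:chain}.
\end{enumerate}
There are at most $n^2$ distinct balls, so this takes time $n^{O(Q^2)}$.

The concatenation of these sequences is a cooling sequence of $G$. Since $s(G)$ is the sum of the values of $s$ over the components, Lemma~\ref{lem:simple} shows that its length is at least $(1-6\eps)s(G)$. Use its terms as the first sources, and choose any later sources arbitrarily.

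If $\CL(G)\ge1/\eps$, then $s(G)\ge\CL(G)-1\ge(1-\eps)\CL(G)$, so the process lasts at least $(1-7\eps)\CL(G)$ rounds. By Lemma~\ref{lem:process}, exhaustive search detects the case $\CL(G)<1/\eps$ and solves it exactly in time $n^{O(1/\eps)}$. Rescaling $\eps$ gives the stated guarantee.

Finally, run any such approximation algorithm with $\eps=1/(2k)$. Its output lasts at least $k$ rounds iff $\CL(G)\ge k$. A running time of $f(\eps)n^{O(1)}$ would thus place \textsc{Cooling} in FPT, and Theorem~\ref{thm:hard} would give $\mathrm{FPT}=\mathrm{W[1]}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The fastest and the slowest runs of the burning process are both NP-hard to find. Unless $\mathrm{P}=\mathrm{NP}$, only the slowest can be approximated arbitrarily well on general graphs. Several questions remain.

\begin{enumerate}
\item Can the cooling number of a tree be computed in polynomial time? Theorem~\ref{thm:sp} settles every larger value of the treewidth. The same question can be asked for chordal graphs.
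\item Is \textsc{Cooling} NP-complete on graphs of maximum degree $3$?
\item How small can the exponent in Theorem~\ref{thm:ptas} be made? In particular, is time $n^{O(1/\eps)}$ possible?
\end{enumerate}

\end{document}
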